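\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\hcd}{Hamiltonian cycle decomposition}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Hamiltonian Cycle Decompositions with\\ Quadratically Many Prescribed Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Javadi and Miralaei proved that any $n$ edges of $K_{2n+1}$ can be placed in distinct cycles of a Hamiltonian cycle decomposition, and asked which partial colorings extend to such a decomposition. We show that a constant fraction of all edges can be prescribed, and that the host graph need not be complete. Let $G$ be a $d$-regular graph on $N$ vertices, with $d$ even and $N$ large. Suppose that each color class is a linear forest with at most $b$ edges and that each vertex meets at most $a$ colored edges. We prove that the coloring extends to a Hamiltonian cycle decomposition whenever $4a+b\le 2d-N-\eps N$. In particular, every $(1/5-\eps)$-dense partial decomposition of a large complete graph can be completed, and $1/5$ cannot be replaced by a number larger than $1/4$. This is a Hamiltonian counterpart of the Daykin--H\"aggkvist problem on Latin squares. The case $a=b=0$ is the theorem of K\"uhn and Osthus on Hamiltonian cycle decompositions of dense regular graphs, which receives a short new proof.
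\end{abstract}

\section{Introduction}
Let $G$ be a $d$-regular graph on $N$ vertices, where $d=2n$. A \emph{\hcd} of $G$ is a partition of $E(G)$ into $n$ Hamiltonian cycles. A \emph{partial decomposition} of $G$ is a sequence $\mathcal C=(C_1,\ldots,C_n)$ of disjoint, possibly empty, sets of edges, each of which forms a linear forest, that is, a union of vertex-disjoint paths. The edges of $C_i$ are said to have color $i$. We say that $\mathcal C$ \emph{extends} if $G$ has a \hcd\ $(C_1',\ldots,C_n')$ with $C_i\subseteq C_i'$ for every $i$.

By Walecki's construction, the empty partial decomposition of $K_{2n+1}$ extends. Hilton \cite{hilton} characterized the partial decompositions of $K_{2n+1}$ that extend when the colored edges form a clique. For colored edges in arbitrary position, Javadi and Miralaei proved the following conjecture of Wu.

\begin{theorem}{\rm\cite{jm}}\label{thm:jm}
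Every partial decomposition of $K_{2n+1}$ with exactly one edge of each color extends.
\end{theorem}

They raised the problem of deciding when an arbitrary coloring extends, and conjectured that every partial decomposition of $K_{2n+1}$ with $n$ edges does. This conjecture is modeled on the conjecture of Evans for Latin squares, which was proved by Smetaniuk \cite{smetaniuk}.

A condition on the total number of colored edges can allow only linearly many of them, because linearly many edges around one or two vertices can block every extension. For Latin squares, Daykin and H\"aggkvist \cite{dh} therefore proposed a local condition. They conjectured that a partial Latin square of order $N$ can be completed if every row, column and symbol is used at most $N/4$ times. For large $N$, this was proved with any constant below $1/25$ in place of $1/4$ by Barber, K\"uhn, Lo, Osthus and Taylor \cite{bklot}, and with $2/25$ by Yu and Feng \cite{yufeng}. See \cite{ablp} for further improvements and for the history.

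In this paper we prove a theorem of this kind for Hamiltonian cycles. We call $\mathcal C$ \emph{$(a,b)$-bounded} if every vertex meets at most $a$ colored edges and $|C_i|\le b$ for every $i$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $N_0$ such that the following holds. Let $G$ be a $d$-regular graph on $N\ge N_0$ vertices, where $d$ is even, and let $a,b\ge 0$ satisfy
\begin{equation}\label{eq:main}
4a+b\le 2d-N-\eps N .
\end{equation}
Then every $(a,b)$-bounded partial decomposition of $G$ extends to a \hcd\ of $G$.
\end{theorem}

For complete graphs the condition amounts to $4a+b\le(1-\eps)N$. In the language of Latin squares, call $\mathcal C$ \emph{$p$-dense} if it is $(pd,pN)$-bounded. Thus at most a $p$-fraction of the edges at each vertex, and of the edges of each cycle, is prescribed.

\begin{corollary}\label{cor:dense}
Let $\eps>0$ and let $G$ be a $d$-regular graph on $N\ge N_0(\eps)$ vertices with $d$ even. Every $p$-dense partial decomposition of $G$ with
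\[
p\le \frac{2d-N}{4d+N}-\eps
\]
extends. In particular, for large $n$, every $(1/5-\eps)$-dense partial decomposition of $K_{2n+1}$ extends.
\end{corollary}

So almost one fifth of all edges of $K_{2n+1}$ can be prescribed. The next proposition limits the room for improvement.

\begin{proposition}\label{prop:examples}
\begin{itemize}
\item[(i)] If $N$ and $d$ are even and $N/2<d<N$, then some $d$-regular graph on $N$ vertices has a $(2,2d-N+1)$-bounded partial decomposition which does not extend.
\item[(ii)] Let $1/2<\delta\le1$ and $p>(2\delta-1)/(4\delta)$. For infinitely many $N$, there is a graph on $N$ vertices, regular of even degree $(\delta+o(1))N$, with a $p$-dense partial decomposition which does not extend. If $\delta=1$, the graph can be taken to be complete.
\end{itemize}
\end{proposition}

Hence \eqref{eq:main} is asymptotically best possible when $a=o(N)$. For every $\delta=d/N>1/2$, the largest admissible density lies asymptotically between $\frac{2\delta-1}{4\delta+1}$ and $\frac{2\delta-1}{4\delta}$. These numbers differ by a factor less than $3/2$, and by $5/4$ for complete graphs. We do not close this gap (see Conjecture~\ref{conj:sharp}).

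For $a=b=0$, Theorem~\ref{thm:main} says that every large regular graph of even degree at least $(1/2+\eps)N$ has a \hcd. This is the approximate form of a conjecture of Nash-Williams. It was proved by K\"uhn and Osthus \cite{ko}, and the exact form for large $N$ was proved in \cite{cklot}. Our proof uses neither these results nor the regularity lemma. Sparse prescribed path systems also appear as a tool for constructing \emph{approximate} Hamiltonian cycle decompositions, for instance in \cite{cklot,ggko}. Here the decomposition is exact and every cycle may have a linear number of prescribed edges.

The proof also applies to proper edge colorings. It gives the following locally bounded companion of the Evans-type theorem of Andersen and Hilton \cite{ah}.

\begin{theorem}\label{thm:matchings}
For every $\eps>0$ there is $N_0$ such that the following holds. Let $G$ be a $d$-regular graph of even order $N\ge N_0$, and suppose that \eqref{eq:main} holds. Let $C_1,\ldots,C_d$ be edge-disjoint matchings of $G$, each covering at most $b$ vertices, such that each vertex is covered by at most $a$ of them. Then $(C_1,\ldots,C_d)$ extends to a $1$-factorization of $G$.
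\end{theorem}

To prove Theorem~\ref{thm:main}, we express the degree constraints as a triangle decomposition problem and proceed in three phases. In Section~\ref{sec:approx}, we solve this problem fractionally by linear programming duality, and then approximately. In Section~\ref{sec:absorb}, we construct a sparse set of edges and path ends which completes any approximate solution. That section follows the iterative absorption method as presented by Barber, Glock, K\"uhn, Lo, Montgomery and Osthus \cite{minimalist}, with one main change: their absorbing gadgets are replaced by a single blow-up, which we decompose by Hilton's amalgamation method \cite{hilton}. In Section~\ref{sec:merge}, we attach a switch to every reserved path end in advance. Every cycle of the resulting $2$-factorization then contains a switch, and the switches merge the cycles of each color into one.

\subsection{Notations and Terminologies}
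We write $[n]=\{1,\ldots,n\}$. The notation $x\ll y$ means that $x>0$ is sufficiently small in terms of $y$. In Sections~\ref{sec:approx}--\ref{sec:merge} and in the appendix, we fix $N,d,a,b$ satisfying \eqref{eq:main}, and constants
\[
1/N\ll 1/t\ll 1/m\ll\eta\ll\xi\ll\mu\ll\zeta\ll\eps ,
\]
where $m$ is an integer and $t$ is an even integer. Unless stated otherwise, the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\eps$. Put
\[
\alpha=a/d,\qquad \beta=b/N,\qquad \gamma=1-(d-a)/N,\qquad \delta=d/N .
\]
Then $1/2<\delta<1$, and \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:strong}
2\alpha\delta+\beta+2\gamma\le1-\eps .
\end{equation}
It also implies
\begin{equation}\label{eq:weak}
\beta+2\gamma\le 1-\eps,\qquad 4\alpha\le1-\eps,\qquad
\frac{\alpha}{1-\alpha}+\frac{\beta}{1-\gamma}=\frac{a+b}{d-a}\le1-\eps .
\end{equation}

A \emph{system} is a simple graph $J$ whose nodes are divided into a set $V$ of \emph{vertices} and an independent set $C$ of \emph{colors}. Its \emph{order} is $|V|$. An adjacent pair of nodes is an \emph{element} of $J$. An element is an \emph{edge} if it joins two vertices, and a \emph{slot} if it joins a vertex to a color. In our application, the edges are the uncolored edges of $G$, and a slot $vc$ records that $v$ still needs an edge of color $c$. In a \emph{multisystem}, parallel elements are allowed. We write $J+L$ for the union with multiplicities, $J-L$ for the deletion of elements, $J[W]$ for an induced subsystem, $N(z)$ for a neighborhood, $\deg(z,X)$ for the number of elements joining $z$ to $X$, and $\Delta(J)$ for the maximum degree over all nodes.

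A \emph{triangle} always consists of one edge $uv$ and two slots $uc,vc$. A \emph{packing} is a family of element-disjoint triangles, and a \emph{decomposition} is a packing covering all elements. Given nonnegative weights on the triangles, the \emph{load} of an element is the total weight of the triangles containing it. A \emph{fractional decomposition} is a weighting in which every load is $1$.

The \emph{imbalance} of $J$ is $\max_{v\in V}|\deg(v,V)-\deg(v,C)|$. We call $J$ \emph{balanced} if its imbalance is $0$, and \emph{divisible} if in addition every color has even degree. Removing a packing preserves both properties. The \emph{link} of a node $z$ is the graph on $N(z)$ formed by the elements which make a triangle with $z$. The link of a vertex is bipartite.

A set $W=V'\cup C'$, where $V'\subseteq V$ and $C'\subseteq C$, is \emph{$\rho$-good for $J$} if $\big||C'|-\delta|V'|\big|\le\rho|V'|$ and, for all $v\in V$ and $c\in C$,
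\begin{align*}
\deg(v,C')&\ge(1-\alpha-\rho)|C'|, & \deg(c,V')&\ge(1-\beta-\rho)|V'|,\\
\deg(v,V')&\ge(1-\gamma-\rho)|V'|, & |\deg(v,V')-\deg(v,C')|&\le\rho|V'| .
\end{align*}
We call $J$ \emph{$\rho$-good} if $V\cup C$ is $\rho$-good for $J$. By \eqref{eq:weak}, an $O(\zeta)$-good system of order $M$ has the following properties.
\begin{itemize}
\item[(G1)] Every vertex has at least $(1/2+\eps/3)M$ neighbors in $V$. Any two vertices and any color have at least $\eps M/2$ common neighbors in $V$. Any four vertices have a common neighbor in $C$.
\item[(G2)] The link of a color $c$ has minimum degree more than $|N(c)|/2$, so it is connected and not bipartite. In the link of a vertex, no node is isolated, and every node on one of the sides is adjacent to more than half of the other side. So this link is connected as well.
\end{itemize}
We use the standard inequalities of Chernoff, Hoeffding and McDiarmid without restating them.

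\section{Covering Almost All Edges}\label{sec:approx}
Let $\mathcal P$ be a family of disjoint pairs of slots. Later, these will be the pairs of ends of monochromatic paths. A \emph{$\mathcal P$-circuit} of a packing is a cyclic sequence $s_1,s_1',\ldots,s_k,s_k'$ of distinct slots, $k\ge1$, such that for every $j$ the slots $s_j,s_j'$ lie in one triangle of the packing and $\{s_j',s_{j+1}\}\in\mathcal P$. The goal of this section is the following theorem.

\begin{theorem}\label{thm:approx}
Let $J$ be an $O(\zeta)$-good system of order $M\ge m$ with imbalance at most $\eta M$, and let $\mathcal P$ be a family of disjoint pairs of its slots. Then $J$ has a packing with no $\mathcal P$-circuit whose uncovered elements form a system of maximum degree at most $\sqrt\eta M$.
\end{theorem}

We need three lemmas. The first is the only place where the full strength of \eqref{eq:strong} is used. For balanced tripartite graphs, a fractional result with the corresponding constant $4/5$ is already among the works cited in \cite{ablp}. We need unequal parts and unequal densities, so we give a direct proof.

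\begin{lemma}\label{lem:frac}
Every balanced $O(\zeta)$-good system of order $M\ge1/\zeta$ has a fractional decomposition in which every triangle has positive weight.
\end{lemma}

\begin{proof}
It suffices to find some fractional decomposition. Indeed, for each triangle $T$, the system $J-T$ is again balanced and $O(\zeta)$-good. So $J$ has a fractional decomposition giving weight $1$ to $T$, and we can average over all $T$.

Let $w$ be a real function on the edges and $f$ a real function on the slots such that
\begin{equation}\label{eq:dual}
f(uc)+f(vc)\le w(uv)\qquad\text{for every triangle } uvc .
\end{equation}
By Farkas' lemma, it is enough to show that $\sum f\le\sum w$. We first make two normalizations.

By (G1) and Dirac's theorem, the edges of $J$ contain a Hamiltonian cycle on $V$, so they carry a fractional perfect matching. Let $x$ be a fractional perfect matching minimizing $\sum_e x(e)w(e)$. By duality, there are reals $y_v$ with $y_u+y_v\le w(uv)$ for every edge, with equality when $x(uv)>0$. Replace $w(uv)$ by $w(uv)-y_u-y_v$ and $f(vc)$ by $f(vc)-y_v$. This preserves \eqref{eq:dual}. Since $J$ is balanced, it also preserves $\sum w-\sum f$. So we may assume that $w\ge0$ and that $w$ vanishes on the support of $x$.

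Next, if $\sum_{v\in N(c)}f(vc)<0$ for some color $c$, replace all values $f(vc)$ at this color by $0$. As $w\ge0$, this preserves \eqref{eq:dual}, and it increases $\sum f$. So we may assume that
\begin{equation}\label{eq:colorsum}
\sum_{v\in N(c)}f(vc)\ge0\qquad\text{for every color } c .
\end{equation}

Let $h_v=\max\{0,\max_c f(vc)\}$ and $h=\sum_v h_v$. Suppose that $x(uv)>0$. A color adjacent to both $u$ and $v$ contributes at most $w(uv)=0$ to $\sum_c f(uc)+\sum_c f(vc)$. At most $(\alpha\delta+O(\zeta))M$ colors are adjacent to $u$ but not to $v$, and each contributes at most $h_u$. The same holds with $u$ and $v$ exchanged. Therefore
\begin{equation}\label{eq:upper}
\sum f=\sum_{uv}x(uv)\Big(\sum_c f(uc)+\sum_c f(vc)\Big)\le(\alpha\delta+O(\zeta))Mh .
\end{equation}

We claim that every vertex $u$ satisfies
\begin{equation}\label{eq:row}
\sum_{v\in N(u)\cap V}w(uv)\ge(1-\beta-\gamma-O(\zeta))Mh_u-\sum_{v\in V\setminus N(u)}h_v .
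\end{equation}
This is clear if $h_u=0$. Otherwise, choose $c$ with $f(uc)=h_u$. Since $w\ge0$, the left side is at least
\[
\sum_{v\in N(u)\cap N(c)}\big(h_u+f(vc)\big)=|N(u)\cap N(c)|\,h_u+\sum_{v\in N(c)}f(vc)-\sum_{v\in N(c)\setminus N(u)}f(vc),
\]
and \eqref{eq:row} follows from \eqref{eq:colorsum}. Now sum \eqref{eq:row} over $u$. Each $h_v$ is subtracted at most $(\gamma+O(\zeta))M$ times, so
\[
2\sum w\ge(1-\beta-2\gamma-O(\zeta))Mh .
\]
By \eqref{eq:strong} and \eqref{eq:upper}, the right side is at least $2\sum f$.
\end{proof}

\begin{lemma}\label{lem:balance}
Let $J$ be an $O(\zeta)$-good system of order $M$ with imbalance at most $r$, where $r$ is an integer and $1\le r\le\zeta M$. Then $J$ can be made divisible by deleting a subsystem of maximum degree $O(r)$.
\end{lemma}

\begin{proof}
The system stays $O(\zeta)$-good throughout the proof. By (G1) and Dirac's theorem, we can delete $r$ edge-disjoint Hamiltonian cycles on $V$. Each vertex now has between $r$ and $3r$ more slots than edges. Delete the surplus slots one by one, never at a color which has already lost $30r$ slots. There are at most $M/10$ such colors, so this is possible.

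The system is now balanced, so it has an even number of slots. Hence the colors of odd degree can be divided into at most $M$ pairs. For each pair $c,c'$, choose $u\in N(c)$ and $v\in N(u)\cap N(c')$, and delete $uc$, $uv$ and $vc'$. By (G1), we can always avoid the at most $\eps M/5$ vertices that have been chosen at least $10/\eps$ times.
\end{proof}

The third lemma is a special case of a theorem of Ehard, Glock and Joos. A hypergraph is \emph{linear} if any two hyperedges share at most one point.

\begin{lemma}{\rm\cite{egj}}\label{lem:nibble}
Let $1/D\ll\eta$. Let $\mathcal H$ be a linear $3$-uniform hypergraph with maximum degree at most $D$ and at most $D^{10}$ hyperedges. Let $\mathcal E$ be a family of at most $D^{10}$ sets of hyperedges, each of size at least $D^2$. Then $\mathcal H$ has a matching which contains at least $(1-\eta)|E|/D$ members of every $E\in\mathcal E$.
\end{lemma}

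\begin{proof}[Proof of Theorem~\ref{thm:approx}]
By the load of a node we mean the sum of the loads of the elements at it.

\emph{Step 1: small weights.} Choose an integer $r$ with $1/m\ll1/r\ll\eta$. Let $W$ consist of $r$ vertices and $\lfloor r|C|/M\rfloor$ colors, chosen uniformly at random. Call $W$ \emph{typical} if $J[W]$ is $O(\zeta)$-good and has imbalance at most $2\eta r$. By Hoeffding's inequality, conditionally on containing any given node, $W$ is typical with probability at least $1-\eta$. For typical $W$, Lemmas~\ref{lem:balance} and~\ref{lem:frac} give a fractional decomposition $x_W$ of $J[W]$ minus a subsystem of maximum degree $O(\eta r)$. For other $W$, put $x_W=0$.

A given node lies in $W$ with probability at most $r/M$, a given element with probability $(1\pm\eta)r^2/M^2$, and a given triangle with probability at most $r^3/M^3$. Define
\[
x=\frac{M^2}{(1+\eta)r^2}\,\mathbb E\,x_W .
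\]
Under $x$, every triangle has weight at most $r/M$, every element has load at most $1$, and every node $z$ has load at least $\deg_J(z)-O(\eta M)$.

\emph{Step 2: excluding circuits.} Regard each slot outside $\bigcup\mathcal P$ as paired with a dummy slot of its own. Let $K=\lceil1/\eta\rceil$. Independently for each pair, choose a uniformly random label in $[K]$, and call one of its slots \emph{lower} and the other \emph{upper}, at random. A triangle is \emph{admissible} if, for some $j$, it contains an upper slot with label $j$ and a lower slot with label $j+1$. A packing of admissible triangles has no $\mathcal P$-circuit, since the labels would be strictly monotone along it.

Let $x'(T)=2Kx(T)$ if $T$ is admissible, and $x'(T)=0$ otherwise. If the two slots of $T$ are not paired with each other, then $\mathbb E\,x'(T)=(1-1/K)x(T)$. Moreover, given the choices for one of the two pairs, the expectation is at most $x(T)$. The remaining triangles are never admissible, and those containing a given node have total $x$-weight $O(r)$.

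The $x'$-load of an element depends on $O(M)$ pairs. Each of them changes it by $O(Kr/M)$, apart from the pair containing the element itself, on which we condition. The $x'$-load of a node $z$ is changed by $O(K)$ by each of the $O(M)$ pairs having a slot at $z$, and by $O(Kr/M)$ by each of the $O(M^2)$ other pairs. By McDiarmid's inequality, there is an outcome in which every element has $x'$-load at most $1+\eta$ and every node $z$ has $x'$-load at least $\deg_J(z)-O(\eta M)$.

\emph{Step 3: rounding.} Keep each triangle $T$ independently with probability $\sqrt M\,x'(T)$. The kept triangles form a linear $3$-uniform hypergraph on the elements of $J$. By Chernoff's inequality, we may assume that its maximum degree is at most $D=(1+2\eta)\sqrt M$, and that each node $z$ lies in at least $\sqrt M(\deg_J(z)-O(\eta M))/2$ kept triangles. Apply Lemma~\ref{lem:nibble}, where $\mathcal E$ contains, for each node, the set of kept triangles through it. We obtain a packing of admissible triangles which covers all but $O(\eta M)\le\sqrt\eta M$ elements at every node.
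\end{proof}

\section{Absorbing the Leftover}\label{sec:absorb}
In this section, we find a sparse subsystem which can be decomposed together with any leftover of Theorem~\ref{thm:approx}. The case $\kappa=1$ below is used for perfect matchings. The case $\kappa=2$ and the sets $S_v$ are used for Hamiltonian cycles.

\begin{theorem}\label{thm:absorb}
Let $\kappa\in\{1,2\}$, and let $J$ be a system with $N$ vertices and $d/\kappa$ colors such that, for all $v\in V$ and $c\in C$,
\[
\deg(v,V)\ge(1-\gamma)N,\qquad \deg(c,V)\ge(1-\beta)N,\qquad |\deg(v,V)-\kappa\deg(v,C)|\le N^{2/3}.
\]
For each $v\in V$, let $S_v$ be a set of slots, no two of which have the same color. Then $J$ has a subsystem $R$ with the following properties.
\begin{itemize}
\item[(1)] $\Delta(R)\le3\mu N$, the imbalance of $R$ is at most $N^{2/3}$, and $|R\cap S_v|\le3\mu N$ for every $v$.
\item[(2)] If $L$ is a multisystem on $V\cup C$ such that $\Delta(L)\le2\sqrt\eta N$ and $R+L$ is divisible, then $R+L$ has a decomposition in which every triangle contains at most one element of $L$.
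\end{itemize}
\end{theorem}

We will push the leftover into smaller and smaller sets of nodes. One such step is given by the next lemma. It adapts the cover down lemma of \cite{minimalist} to systems, and is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:cover}
Let $\kappa\in\{1,2\}$, and let $J$ be a system of order $M\ge m$ with at most $2M$ colors, in which every vertex $v$ satisfies $\deg(v,V)\ge M/2$ and $|\deg(v,V)-\kappa\deg(v,C)|\le\zeta M$. Let $W'=V'\cup C'$ be $\zeta$-good for $J$, with $|V'|=\lfloor\mu M\rfloor$, and suppose that $J[W']$ has imbalance at most $\eta M$. Let $W''\subseteq W'$ have at most $2\mu^2M$ nodes, and put $I=J[W']-J[W'']$. Let the sets $S_v$ be as in Theorem~\ref{thm:absorb}. Then there is a set $R'$ of elements of $J$, each with exactly one end in $W'$, such that the following hold.
\begin{itemize}
\item[(1)] $\Delta(R')\le10\xi M$, the imbalance of $R'+J[W']$ is at most $M^{2/3}$, and $|R'\cap S_v|\le10\xi M$ for every $v$.
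\item[(2)] Let $L$ be a multisystem on $V\cup C$ such that $\Delta(L)\le2\sqrt\eta M$ and $L+R'+J[W']$ is divisible. Then $L+R'+I$ has a packing which covers $L+R'$, uses at most $11\xi M$ elements of $I$ at each node, and has at most one element of $L$ in each triangle.
\end{itemize}
\end{lemma}

When the leftover has bounded size, we absorb it in a blow-up. Given a system $F$, define $A(F)$ as follows. For each node $z$ of $F$, add a set $T_z$ of $t$ new nodes of the same kind, called the \emph{twins} of $z$. For each element $yz$ of $F$, put into $A(F)$ all pairs between $T_y\cup\{y\}$ and $T_z\cup\{z\}$ except $yz$ itself. If $F$ is divisible, then so is $A(F)$, because $t$ is even. We decompose the blow-up with the help of de Werra's theorem on balanced edge colorings, in the following form.

\begin{lemma}{\rm\cite{dewerra}}\label{lem:dewerra}
If all degrees of a bipartite multigraph are divisible by $t$, then its edges can be partitioned into $t$ classes such that each node $z$ meets exactly $\deg(z)/t$ edges of each class.
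\end{lemma}

\begin{lemma}\label{lem:blowup}
Let $F$ be a divisible $O(\zeta)$-good system of order between $m$ and $m/\mu$. For every divisible system $L$ on the nodes of $F$, the system $A(F)+L$ has a decomposition.
\end{lemma}

\begin{proof}
In this proof, the constants in $O(\cdot)$ may depend on $m$ and $\mu$, but not on $t$. By Lemma~\ref{lem:frac}, $F$ has a fractional decomposition $x$ which is positive on all triangles. It induces a positive fractional perfect matching in each link of $F$.

We use the following rounding fact. Let $Q$ be a link of $F$, and prescribe an integer degree $t+O(1)$ for each node of $Q$. Suppose that the prescribed degrees have even sum, and equal sums on the two sides if $Q$ is bipartite. Then they are realized by integer weights $t\,x(e)+O(1)$ on the elements $e$ of $Q$. Indeed, round each $t\,x(e)$ down, and correct the bounded errors by adding $+1$ and $-1$ alternately along walks. The required walks exist by (G2).

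Let $\Lambda$ be the group of integer weightings of the edges of $F$ with sum zero at every vertex. For a color $c$, let $\Lambda_c$ be the subgroup of those supported on the link of $c$.

\begin{claim}\label{claim:lattice}
$\Lambda=\sum_c\Lambda_c$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:lattice}]
By following positive and negative edges alternately, we see that $\Lambda$ is generated by the alternating $\pm1$ weightings of closed walks of even length. Fix such a walk and a color $c_0$. Let $u,v,w$ be consecutive vertices of the walk. By (G1), $u$ and $w$ have a common neighbor $v'\in N(c_0)$. Replacing this occurrence of $v$ by $v'$ changes the weighting by an alternating weighting of the closed walk $uvwv'u$. These four vertices have a common color $c$ by (G1), so the change lies in $\Lambda_c$. After we have replaced every vertex of the walk in turn, its weighting lies in $\Lambda_{c_0}$.
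\end{proof}

For every vertex $v$ of $F$, amalgamate $T_v$ into a single vertex $\bar v$, keeping parallel elements. Colors are not amalgamated. We first decompose the resulting multisystem.

Cover each edge $uv$ of $L$ by a triangle $uvi$, where $i$ is a twin of a common color of $u$ and $v$ in $F$, and different edges use different twins. Cover each slot $uc$ of $L$ by a triangle $u\bar vc$, where $v$ is a common neighbor of $u$ and $c$ in $F$.

Next, consider a vertex $u$ of $F$. It has $t-O(1)$ uncovered edges to $\bar v$ for each edge $uv$ of $F$, and $t-O(1)$ uncovered slots to $T_c$ for each slot $uc$ of $F$. The two totals agree. So the rounding fact, applied to the link of $u$, covers all these elements by triangles $u\bar vi$ with $i\in T_c$ and $uvc$ a triangle of $F$. We do this for every $u$. Each color has so far been used in $O(1)$ triangles, so the required slots $\bar vi$ are available.

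What remains consists of $t^2$ parallel edges $\bar u\bar v$ for each edge $uv$ of $F$, and $t-O(1)$ parallel slots $\bar vi$ for each slot $vc$ of $F$ and each $i\in T_c\cup\{c\}$. This multisystem is divisible. For each $i\in T_c\cup\{c\}$, the rounding fact gives integers $k_i(uv)=t\,x(uvc)+O(1)$ on the link of $c$, whose sum at $v$ is the number of remaining slots $\bar vi$. Put $k_i=0$ on the other edges, and let
\[
\psi(uv)=t^2-\sum_i k_i(uv).
\]
Then $\psi(uv)=O(t)$, and $\psi\in\Lambda$ because the remaining multisystem is balanced. Expanding $\psi$ in a fixed basis of $\Lambda$ and using Claim~\ref{claim:lattice}, we write $\psi=\sum_c\psi_c$, where $\psi_c\in\Lambda_c$ has entries $O(t)$. Using a fixed basis of $\Lambda_c$, we split $\psi_c$ into $t$ members of $\Lambda_c$ with entries $O(1)$, and add one of them to each $k_i$ with $i\in T_c$. The numbers $k_i(uv)$ are nonnegative, since $x$ is positive and $t$ is large. Taking $k_i(uv)$ triangles $\bar u\bar vi$, for all $i$ and $uv$, completes the decomposition.

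Finally, we undo the amalgamations one at a time. At any stage, each vertex $Y$ represents a number $|Y|\in\{1,t\}$ of vertices of $A(F)$. The triangles through $\bar v$ define a bipartite multigraph on $N(\bar v)$, in which each vertex $Y$ has degree $t|Y|$ and each color has degree $t$. Partition it by Lemma~\ref{lem:dewerra}, and in the triangles of the $j$th class replace $\bar v$ by the $j$th twin of $v$. Each twin is then joined $|Y|$ times to each neighboring vertex $Y$ and once to each neighboring color, as required. After the last stage, we have a decomposition of $A(F)+L$.
\end{proof}

To find the blow-up inside $J$, we use a theorem of Erd\H{o}s.

\begin{lemma}{\rm\cite{erdos}}\label{lem:erdos}
For all integers $k,h$ and every $\rho>0$, every $k$-uniform hypergraph with a sufficiently large number $s$ of points and at least $\rho s^k$ hyperedges contains a complete $k$-partite $k$-uniform hypergraph with parts of size $h$.
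\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
Since $(1-\gamma)N=(1-\alpha)d$, every vertex has $\deg(v,C)\ge(1-\alpha)|C|-N^{2/3}$. Let $M_0=N$ and $M_{i+1}=\lfloor\mu M_i\rfloor$. Let $\ell$ be the last index with $M_\ell\ge m$, so that $M_\ell<m/\mu$. Choose a uniformly random chain
\[
V\cup C=W_0\supseteq W_1\supseteq\cdots\supseteq W_\ell ,
\]
in which $W_i$ has $M_i$ vertices and $\lfloor\delta M_i\rfloor$ colors for $i\ge1$. Put $W_{\ell+1}=\emptyset$. We claim that, with positive probability,
\begin{itemize}
\item[(a)] $W_i$ is $\eta$-good for $J[W_{i-1}]$ for every $i\in[\ell]$, and
\item[(b)] $J$ contains a copy of $A(J[W_\ell])$ in which the nodes of $W_\ell$ play their own roles and all twins lie outside $W_1$.
\end{itemize}

By Hoeffding's inequality, conditionally on $z\in W_{i-1}$, the degrees of a node $z$ into $W_i$ violate (a) with probability $e^{-\Omega(\eta^2M_i)}$. So the expected number of violations is at most $\sum_i2M_{i-1}e^{-\Omega(\eta^2M_i)}<1/10$.

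For (b), let $k=|W_\ell|$, and list $W_\ell$ in random order with the vertices first. The \emph{pattern} of such a $k$-tuple is the labeled system which it induces. Call a tuple \emph{extendable} if it is a transversal of $k$ disjoint sets of size $2t$, all of whose transversals have the same pattern. Only $o(N^k)$ tuples are not extendable. Otherwise, a positive proportion of all tuples would be non-extendable with one pattern. After a random partition of the nodes into $k$ parts, one for each position, Lemma~\ref{lem:erdos} would show that some of these tuples are extendable, a contradiction. Thus $W_\ell$ is extendable with probability $1-o(1)$. Given $W_\ell$, fix the corresponding $k$ sets. A node outside $W_\ell$ lies in $W_1$ with probability at most $2\mu$. By Hoeffding's inequality, with probability at least $9/10$ each of the $k$ sets has $t$ nodes outside $W_1$. This proves the claim.

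Fix such a chain. By Lemma~\ref{lem:balance}, $J[W_\ell]$ has a divisible $O(\zeta)$-good spanning subsystem $F$. By (b), $J$ contains $A=A(F)$, and no element of $A$ lies inside $W_1$. Apply Lemma~\ref{lem:cover} to $J-A$ with $W'=W_1$ and $W''=W_2$, to obtain a set $R_0$. Put
\[
R=A+R_0+J[W_1].
\]
Property (1) holds because $A$ is balanced and of bounded size, and $|W_1|\le2\mu N$.

Let $L$ be as in (2). Since $A$ is divisible, so is $L+R_0+J[W_1]$. Remove from it the packing given by Lemma~\ref{lem:cover}(2). This covers $L$ as required, and leaves a system $J_1$ for which the following holds with $i=1$:
\begin{equation}\label{eq:inv}
J_i\text{ is divisible},\qquad J[W_{i+1}]\subseteq J_i\subseteq J[W_i],\qquad \Delta(J[W_i]-J_i)\le11\xi M_{i-1}.
\end{equation}
Suppose that \eqref{eq:inv} holds for some $i<\ell$. By (a) and $\xi\ll\mu$, both $W_i$ and $W_{i+1}$ are $\zeta$-good for $J_i$. Apply Lemma~\ref{lem:cover} to $J_i$ with $\kappa=1$, $W'=W_{i+1}$ and $W''=W_{i+2}$, to obtain a set $R_i$. The system $J_i-R_i-J[W_{i+1}]$ is $O(\zeta)$-good and has imbalance at most $M_i^{2/3}\le\eta M_i$. By Theorem~\ref{thm:approx} with $\mathcal P=\emptyset$, it has a packing whose leftover $L_i$ satisfies $\Delta(L_i)\le\sqrt\eta M_i$. The system $L_i+R_i+J[W_{i+1}]$ is divisible. So Lemma~\ref{lem:cover}(2) gives a further packing, whose removal leaves a system $J_{i+1}$ satisfying \eqref{eq:inv}.

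In the end, only $A+J_\ell$ is uncovered, and Lemma~\ref{lem:blowup} decomposes it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matchings}]
Let $J$ have vertex set $V(G)$, color set $[d]$, the uncolored edges of $G$, and a slot $vi$ whenever $C_i$ does not cover $v$. Then $J$ is divisible and $0$-good. Take $R$ from Theorem~\ref{thm:absorb} with $\kappa=1$. Apply Theorem~\ref{thm:approx} to $J-R$, and decompose its leftover together with $R$. This gives a decomposition of $J$. For each of its triangles $uvi$, add $uv$ to $C_i$. Each $C_i$ becomes a perfect matching.
\end{proof}

\section{Merging Cycles into Hamiltonian Cycles}\label{sec:merge}
Exchanging two colors on a $4$-cycle is a standard way to merge cycles. We need a form of this exchange which cannot split a cycle of the second color. An \emph{$i$-switch with partner $j$}, where $j\ne i$, consists of two edges $uv$ and $xy$ of color $i$, together with a path
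\[
u\,x\cdots v\,y
\]
of color $j$, called its \emph{segment}. To \emph{flip} the switch is to give color $j$ to $uv,xy$ and color $i$ to $ux,vy$.

Suppose that the colors form a $2$-factorization and that $uv$ and $xy$ lie on different cycles of color $i$. Then flipping merges these two cycles. In color $j$, it replaces the segment by $u\,v\cdots x\,y$, a path with the same vertices and the same ends. So the vertex sets of the cycles of color $j$ do not change.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=V(G)$ and $n=d/2$. We regard each $C_i$ as a spanning linear forest. Its $N-|C_i|\ge(1-\beta)N$ components are called the \emph{original paths} of color $i$. Each has two ends, which lie at the same vertex if the path has no edge.

\emph{Step 1: reserving path ends.} For each original path independently, call one end \emph{first} and the other \emph{second}, at random. Define a system $\widehat J$ with vertex set $V$ and $d$ colors $i',i''$, $i\in[n]$. Its edges are the uncolored edges of $G$. It has a slot $vi'$ for each first end of color $i$ at $v$, and a slot $vi''$ for each second end of color $i$ at $v$. A vertex $v$ has $\sum_i(2-\deg_{C_i}(v))$ slots and equally many edges. So $\widehat J$ is balanced, and it is $0$-good.

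Let $J$ be obtained from $\widehat J$ by removing the colors $i''$. By Hoeffding's inequality, we may assume that $J$ satisfies the hypotheses of Theorem~\ref{thm:absorb} with $\kappa=2$. Let $S_v$ be the set of first slots of the original paths whose second end is at $v$. Let $R\subseteq J$ be given by Theorem~\ref{thm:absorb}. An original path is \emph{marked} if its first slot lies in $R$. There are at most $3\mu N$ marked paths of each color, and each vertex is the second end of at most $3\mu N$ marked paths. No second slot lies in $R$.

\emph{Step 2: planting switches.} We process the marked paths one at a time, building one switch for each. Whenever we color an edge to join two path ends, we delete this edge and the two corresponding slots from $\widehat J$. This keeps $\widehat J$ balanced. No element of $R$ will be deleted.

For each marked path, we will choose at most $11$ other original paths. A vertex is \emph{busy} if it is an end of at least $\sqrt\mu N$ chosen paths. An original path is \emph{available} if it is unmarked, has not been chosen, and has no busy end. An edge is \emph{free} if it is uncolored and not in $R$. We choose only available paths, color only free edges, and never use as a partner a color which has already been a partner $\sqrt\mu N$ times.

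There are at most $3\mu N^2$ marked paths. Hence, at all times, there are $O(\sqrt\mu N)$ busy vertices and $O(\sqrt\mu N)$ excluded partners. Moreover, each color has $O(\sqrt\mu N)$ unavailable paths, and each vertex meets $O(\sqrt\mu N)$ edges which are newly colored or lie in $R$.

\begin{claim}\label{claim:plant}
At all times, the following hold for every color $i$.
\begin{itemize}
\item[(i)] For any distinct vertices $z,z'$, there is an available path of color $i$ whose first end is joined to $z$, and whose second end is joined to $z'$, by free edges.
\item[(ii)] There are a permitted partner $j\neq i$ and a cycle $uvyx$ of free edges such that, in each of the colors $i$ and $j$, the vertices $u,v,x,y$ are ends of four different available paths.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:plant}]
Different paths of color $i$ have different first ends and different second ends. So at least $(1-\beta-2\gamma-O(\sqrt\mu))N>0$ paths satisfy (i).

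For (ii), let $U_j$ be the set of vertices which are ends of original paths of color $j$. A vertex lies outside $U_j$ for at most $a/2\le n/4$ colors $j$. Hence at least $n/2$ colors $j$ satisfy
\[
|U_i\cap U_j|\ge|U_i|/2\ge(1-\beta)N/2\ge(\gamma+\eps/2)N .
\]
Choose a permitted $j\ne i$ among them. Remove from $U_i\cap U_j$ the ends of unavailable paths of colors $i$ and $j$. On the remaining set, the free edges form a graph of minimum degree at least $\eps N/3$. It has $\Omega(N^4)$ cycles of length four, and only $O(N^3)$ of them contain two vertices which are ends of one path of color $i$ or $j$.
\end{proof}

By (i), we can \emph{connect} given ends of two different paths of the same color, using two free edges and one available path. Now let $P$ be a marked path of color $i$. Take $j$, the cycle $uvyx$ and the eight paths given by (ii). Give color $i$ to $uv$ and $xy$, and color $j$ to $ux$ and $vy$. Then make the following connections.
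\begin{itemize}
\item In color $j$, connect the end on the $x$-side of the path containing $ux$ to the end on the $v$-side of the path containing $vy$. This completes an $i$-switch.
\item In color $i$, connect the second end of $P$ to an end of the path containing $uv$.
\item If this is the first $i$-switch, call the path containing $xy$ the \emph{spine} of color $i$. Otherwise, lengthen the spine by connecting one of its ends to an end of the path containing $xy$.
\end{itemize}

When all marked paths have been processed, we have linear forests $C_i^*\supseteq C_i$ with the following properties. Each marked path lies in the same path of $C_i^*$ as the edge $uv$ of its switch. The edges $xy$ of all $i$-switches lie on the spine of color $i$. Different switches, including their segments, are edge-disjoint. The four edges recolored by a flip do not belong to $C_1\cup\dots\cup C_n$.

\emph{Step 3: completing to a $2$-factorization.} Let $J^*\supseteq R$ be what remains of $\widehat J$. It is balanced, and its slots correspond to the ends of the paths of the forests $C_i^*$. The system $J^*-R$ is $\zeta$-good and has imbalance at most $N^{2/3}$. Let $\mathcal P$ consist of the pairs of slots of $J^*-R$ which are the two ends of one path. Take the packing given by Theorem~\ref{thm:approx}.

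In its leftover, replace each slot $vi''$ by a slot $vi'$. We obtain a multisystem $L$ on the nodes of $J$ with $\Delta(L)\le2\sqrt\eta N$, and $R+L$ is balanced. The colors $i'$ and $i''$ together have two slots of $J^*$ for each path of $C_i^*$, and the packing covers an even number of these slots. So $R+L$ is divisible, and we decompose it by Theorem~\ref{thm:absorb}(2).

For each triangle $uvi'$ or $uvi''$ of the packing or of this decomposition, give $uv$ color $i$. Every edge of $G$ is now colored, and every path end has received exactly one edge. Thus we have a $2$-factorization $(F_1,\ldots,F_n)$ of $G$ with $C_i^*\subseteq F_i$.

Consider a cycle of $F_i$. It alternates between paths of $C_i^*$ and edges colored in this step. The packing has no $\mathcal P$-circuit, so one of these edges comes from the decomposition of $R+L$. Its triangle has at most one element of $L$, and therefore has a slot of $R$. Hence the cycle contains a marked path, and with it the edge $uv$ of an $i$-switch.

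\emph{Step 4: flipping.} We perform only flips which merge two cycles. By the observation at the start of this section, vertices which share a cycle of some color then continue to do so. In particular, the vertices of the spine of color $i$ always lie on one cycle, the \emph{main cycle} of color $i$.

Suppose that color $i$ has another cycle $Z$. Then $V(Z)$ contains the vertex set of a cycle of the initial factor $F_i$. So it contains the vertices $u,v$ of some $i$-switch. This switch has not been flipped, since otherwise $u$ would lie on the main cycle together with $x$. As switches are edge-disjoint, it is still intact. Its edge $uv$ lies on $Z$ and its edge $xy$ lies on the main cycle. Flipping it decreases the total number of cycles by one.

We repeat this until every color is a Hamiltonian cycle. No edge of $C_1\cup\dots\cup C_n$ is ever recolored, so the resulting decomposition extends $\mathcal C$.
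\end{proof}

Corollary~\ref{cor:dense} follows by taking $a=pd$ and $b=pN$.

\section{Constructing Non-extendable Examples}
\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(i) Let $Z=\mathbb Z_d$ carry the circulant graph with differences $1,\ldots,d-N/2$, and join it completely to an independent set of $N-d$ vertices. The resulting graph is $d$-regular. Each of its Hamiltonian cycles has exactly $N-2(N-d)=2d-N$ edges inside $Z$. As $d\le N-2$, there is a path with $2d-N+1$ edges inside $Z$. Let this path be $C_1$, and let the other classes be empty.

(ii) Let $s$ be large and even, and let $Y$ and $Z$ be disjoint copies of $\mathbb Z_s$. If $\delta<1$, join $Y$ completely to $Z$, and put on each of them the circulant graph with differences $1,\ldots,\lfloor(\delta-1/2)s\rfloor$. If $\delta=1$, add one more vertex to $Y$ and take the complete graph on $Y\cup Z$. In both cases we obtain a regular graph $G$ of even degree $d=(2\delta+o(1))s$ with $|Y|\ge|Z|$, and $G[Y]$ has $(\delta-1/2+o(1))s^2$ edges.

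Choose $q$ with
\[
\frac{2\delta-1}{4\delta}<q<\min\Big\{p,\frac{2\delta-1}{3\delta}\Big\},
\]
and let $r=\lfloor q\delta s\rfloor$. In each copy of $\mathbb Z_s$, list the $rs$ edges $\{x,x+j\}$ with $j\in[r]$, ordered first by $j$ and then by $x=0,\ldots,s-1$. Cut the list into at most $\lfloor d/4\rfloor$ blocks of at most $\lceil rs/\lfloor d/4\rfloor\rceil=(2q+o(1))s$ consecutive edges. As $q<1/3$, the vertices of a block lie in a cyclic interval of length less than $s-1$. In this interval, both $x$ and $x+j$ increase strictly along the block. So each block is a linear forest. Give all the blocks different colors. Each vertex meets at most $2r\le pd$ colored edges, so we obtain a $p$-dense partial decomposition.

Since $|Y|\ge|Z|$, every $2$-factor of $G$ has at least as many edges inside $Y$ as inside $Z$. In an extension, the colors used in $Z$ would therefore occupy at least $rs$ edges inside $Y$. The colors used in $Y$ occupy $rs$ further edges there. This is impossible, because $2q\delta>\delta-1/2$.
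\end{proof}

\section{Concluding Remarks}
We have shown that locally bounded partial decompositions extend in every large regular graph of even degree at least $(1/2+\eps)N$, and have determined the admissible density up to a factor less than $3/2$. We expect that the examples of Proposition~\ref{prop:examples}(ii) give the true value.

\begin{conj}\label{conj:sharp}
For every $\eps>0$ and all large $N$, every $p$-dense partial decomposition of a $d$-regular graph on $N$ vertices, with $d$ even and $(1-2p)d\ge(1/2+\eps)N$, extends to a \hcd.
\end{conj}

For $p=0$ this is the theorem of K\"uhn and Osthus, and for $d=N-1$ it gives the constant $1/4$ of Daykin and H\"aggkvist. The inequalities \eqref{eq:weak} hold in the whole range of Conjecture~\ref{conj:sharp}, and we used \eqref{eq:strong} only to prove Lemma~\ref{lem:frac}. So the conjecture would follow from an extension of that lemma, a statement about linear programming alone, to the same range. The loss in our argument occurs in \eqref{eq:row}, where the sum $\sum_v f(vc)$ is bounded below by zero.

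\appendix
\section{Proof of Lemma~\ref{lem:cover}}\label{sec:app}
Call the nodes of $W'$ \emph{inner} and the other nodes \emph{outer}. For each vertex $v$, define
\[
\xi_v=\begin{cases}
\dfrac{\xi\deg(v,V')}{\deg(v,C')} & \text{if $v$ is outer},\\[3mm]
\dfrac{\xi\deg(v,V\setminus V')+\deg(v,V')-\deg(v,C')}{\deg(v,C\setminus C')} & \text{if $v$ is inner}.
\end{cases}
\]
By the hypotheses, $\xi_v=(1+O(\zeta))\xi$ in the first case and $\xi_v=(1+O(\zeta))\kappa\xi$ in the second. Among the elements of $J$ with exactly one inner end, put each edge into $R'$ with probability $\xi$ and each slot $vc$ with probability $\xi_v$, independently. At every vertex, the expected numbers of edges and of slots of $R'+J[W']$ are then equal.

For an outer node $z$, let $Z_z\subseteq W'$ be its neighborhood in $R'$. By Chernoff's inequality and the goodness of $W'$, we can fix an outcome satisfying (1) and the following properties.
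\begin{itemize}
\item[(A)] Any two vertices have $\Omega(\xi^2\mu M)$ common neighbors in $C'\setminus W''$ in the system $R'+I$. Likewise, any vertex and any color have $\Omega(\xi^2\mu M)$ common neighbors in $V'\setminus W''$.
\item[(B)] Let $z$ be an outer vertex. Both $Z_z\cap V'$ and $Z_z\cap C'$ have size $\Omega(\xi\mu M)$. In $I$, each inner vertex is non-adjacent to at most a fraction $\frac{\alpha}{1-\alpha}+O(\zeta)$ of $Z_z\cap C'$, and each inner color is non-adjacent to at most a fraction $\frac{\beta}{1-\gamma}+O(\zeta)$ of $Z_z\cap V'$.
\item[(C)] Let $z$ be an outer color. Then $|Z_z|=\Omega(\xi\mu M)$. In $I$, each inner vertex is non-adjacent to at most a fraction $\frac{\gamma}{1-\beta}+O(\zeta)\le\frac12-\frac\eps3$ of $Z_z$.
\item[(D)] $|Z_y\cap Z_z|\le\xi^2M$ for all distinct outer nodes $y,z$.
\end{itemize}

Now let $L$ be as in (2). First cover the elements of $L$ one at a time. For each of them, use a triangle whose third node lies in $W'\setminus W''$ and whose other two elements are unused elements of $R'+I$. We never choose a third node which has already been chosen $\eta^{1/4}M$ times. This rule excludes $O(\eta^{1/4}M)$ nodes, and ensures that $O(\eta^{1/4}M)$ elements are used at each node. By (A), a choice is always possible.

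For each outer node $z$, let $Z_z'\subseteq Z_z$ be its neighborhood in the unused part of $R'$. No other element at $z$ is still uncovered. By divisibility, $Z_z'$ has equally many vertices and colors if $z$ is a vertex, and has even size if $z$ is a color. Let $Q_z$ be the graph on $Z_z'$ formed by the unused slots of $I$ in the first case, and by the unused edges of $I$ in the second. A perfect matching of $Q_z$ gives triangles covering all remaining elements at $z$. So it suffices to find pairwise disjoint perfect matchings, one in each $Q_z$.

Let $\tau=\lfloor\zeta\xi\mu M\rfloor$. After the deletion of any subgraph of maximum degree at most $2\tau$, the graph $Q_z$ still has a perfect matching. For a color $z$, this follows from (C) and Dirac's theorem. For a vertex $z$, it follows from Hall's theorem: by (B) and \eqref{eq:weak}, the minimum degrees on the two sides add up to at least the size of a side.

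Process the outer nodes in any order. When we reach $z$, stop if some $w\in Z_z'$ is joined to $Z_z'$ by more than $\tau$ elements of the matchings chosen earlier. Otherwise, the unused part of $Q_z$ contains $\tau$ pairwise disjoint perfect matchings, and we choose one of them uniformly at random.

Fix $z$ and $w\in Z_z'$. There are at most $10\xi M$ outer nodes $y$ with $w\in Z_y'$. When such a node $y\ne z$ is processed, the conditional probability that $w$ is matched into $Z_z'$ is at most $\xi^2M/\tau$, by (D). So the number of these events is stochastically dominated by a binomial variable of mean at most $10\xi^3M^2/\tau\le\tau/2$. It exceeds $\tau$ with probability $e^{-\Omega(\tau)}$. By a union bound over $z$ and $w$, with positive probability the process does not stop early.

The resulting packing covers $L+R'$, and each of its triangles has at most one element of $L$. At an inner node, the matchings use at most $\Delta(R')\le10\xi M$ elements of $I$, and the first stage uses $O(\eta^{1/4}M)\le\xi M$. This proves (2). \qed

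\end{document}
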